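# Pairwise couplings and labeling energies on tree metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well all probability distributions on a tree can be coupled at once. For every tree metric on $k$ points we construct a single coupling in which each pair of distributions is transported at $O(\sqrt{\log k})$ times its optimal cost. We prove that this order is best possible, already for trees consisting of a path with pendant edges. The construction gives a randomized polynomial time algorithm for labeling energies with a tree metric, with multiplicative bound $O(\sqrt{\log k})$ instead of the general $O(\log k)$. Finally, we show that this order is optimal under the Unique Games Conjecture.

**AMS Subject Classifications:** 49Q22, 68Q17, 68W25

## 1 Introduction

### 1.1 The labeling energy

This paper concerns the multiphase version of the graph cut problem known as metric labeling [12]. Let $(\Lambda,d)$ be a metric space with $k$ points, called labels. For a graph with vertex set $V$, edge weights $c_{uv}\ge0$ and fidelity costs $f_v:\Lambda\to\mathbb R$, the energy of $\ell:V\to\Lambda$ is $U(\ell)+S(\ell)$, where
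$$U(\ell):=\sum_v f_v(\ell_v),\qquad S(\ell):=\sum_{uv}c_{uv}\,d(\ell_u,\ell_v).\tag{1.1}$$
Such energies are widely used in classification and image analysis [3, 12]. A randomized algorithm has *multiplicative bound* $B$ if its output satisfies
$$\mathbb E[U(\ell)+S(\ell)]\le\min_{\ell^*}\big(U(\ell^*)+B\,S(\ell^*)\big),\tag{1.2}$$
see [13]. This guarantee is unaffected by adding constants to the $f_v$. For nonnegative $f_v$ it implies approximation ratio $B$.

### 1.2 Simultaneous couplings

Write $W$ for the earth mover's distance with cost $d$. A *sampler* is a family of random labels $X(x)$ on a common probability space, one for each distribution $x$ on $\Lambda$, such that $X(x)$ has law $x$. It has *ratio* $\alpha$ if
$$\mathbb E\,d(X(x),X(x'))\le\alpha\,W(x,x')\quad\text{for all }x,x'.\tag{1.3}$$
The infimum $\alpha(\Lambda)$ of the attainable ratios is the optimal pairwise coupling ratio of Li and Anantharam [15]. The question of finding such couplings for general costs was also raised by Angel and Spinka [1]. Applied to the linear relaxation of (1.1) from [5], a sampler of ratio $\alpha$ gives multiplicative bound $\alpha$.

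The ratio equals $1$ on a line [5, 15]. It is at most $2$ for the discrete metric [1, 12], and it is bounded for ultrametrics [12, 15]. For general metrics it is $O(\log k)$ by [4, 6, 12], and hierarchical graph cuts achieve a multiplicative bound of the same order [14]. That order is optimal for general metrics [8].

### 1.3 Tree metrics

A *tree metric* is the path metric of an edge-weighted tree, restricted to a set of vertices. Lines, discrete metrics and ultrametrics are examples. On a tree $W$ embeds isometrically into $L^1$, so the obstruction to samplers that comes from $L^1$ embeddings [4, 15] is absent. We are not aware of a published upper bound for trees below $O(\log k)$, or of a superconstant lower bound.

Our main result, Theorems 3.1 and 5.1, is that for absolute constants $c,C>0$ and all $k\ge2$,
$$c\sqrt{\log k}\ \le\ \sup\{\alpha(\Lambda):\Lambda\text{ a tree metric},\ |\Lambda|\le k\}\ \le\ C\sqrt{\log k}.\tag{1.4}$$

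The square root comes from a balance between two costs. Consider a path carrying teeth of $J$ different length scales. Each tooth that the sampler visits costs a detour. Visiting only one tooth in $\beta$ reduces the total relative detour to $J/\beta$, but it makes the other teeth $\beta$ times more expensive to reach.

For the lower bound we give the teeth widely separated masses, and compare the cut energies at all these mass scales with a single total variation limit. For the upper bound we must also prevent the detours from accumulating at one place, so we use partitions that depend on the distribution.

### 1.4 Structure of the paper

Section 2 collects notation and elementary constructions. The lower bound is proved in Section 3. The upper bound is proved for combs in Section 4 and for all trees in Section 5. Section 6 returns to the energy (1.1), and Section 7 lists open questions. The hardness reduction is in Appendix A.

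## 2 Setup

The letter $C$ denotes an absolute constant that may change from line to line.

### 2.1 Masses, moves, and prices

A *mass vector* is a finitely supported $x:\Lambda\to[0,\infty)$, and $|x|$ is its total mass. For $x\neq0$ we put $X(x):=X(x/|x|)$. If $|x|=|x'|$, the *cost* of passing from $x$ to $x'$ is $|x|\,\mathbb E\,d(X(x),X(x'))$.

A *move* of size $\delta$ transfers mass $\delta$ from one label to another. The *price* $\operatorname{pr}(a,b)$ is the supremum of cost divided by size, over all moves between $a$ and $b$. The *maximal price* is $P:=\sup_{a,b}\operatorname{pr}(a,b)$.

Prices satisfy the triangle inequality, and a transport plan can be carried out as a sequence of moves. Hence (1.3) is equivalent to $\operatorname{pr}\le\alpha d$. If every vertex of a tree is a label, it suffices to check this on edges.

### 2.2 Basic samplers

The following constructions are standard [1, 5, 12, 15].

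The *quantile sampler* on an ordered set applies the inverse distribution function to one shared uniform variable. It has ratio $1$ for every path metric compatible with the order. Indeed, each link separates the two outputs with probability equal to the absolute difference of the distribution functions there.

The *clock sampler* returns $\arg\min_a E_a/x_a$, where the $E_a$ are independent standard exponential variables. Raising $x_a$ by $\delta$ can only change the output to $a$, and does so with probability
$$\frac{x_a+\delta}{|x|+\delta}-\frac{x_a}{|x|}\le\frac{\delta}{|x|+\delta}.\tag{2.1}$$
Its maximal price is therefore at most $2\operatorname{diam}\Lambda$.

**Lemma 2.1 (Composition).** *Let $\Lambda$ be partitioned into blocks. Let $D$ be a metric on the set of blocks such that $d(a,b)\le D(A,B)$ whenever $a\in A$, $b\in B$ and $A\ne B$. Choose a block with a sampler $Y$, applied to the block masses. Then choose a label in that block $A$ with a sampler $X_A$, independent of $Y$, of maximal price $P_A$.*

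*A move inside $A$ has the same cost as it has for $X_A$. For $a\in A$ and $b\in B\ne A$,*
$$\operatorname{pr}(a,b)\le\operatorname{pr}_Y(A,B)+P_A+P_B.$$
*This also holds if $d$ is a pseudometric.*

**Proof.** A move inside a block leaves $Y$ unchanged, which gives the first claim. For a move of size $\delta$ from $A$ to $B$, the event that $Y$ changes contributes at most $\delta\operatorname{pr}_Y(A,B)$.

The probability that $A$ is chosen both times is at most the smaller of its two masses, divided by $|x|$. After rescaling to that smaller mass, the two restrictions to $A$ differ by moves of total size at most $\delta$. This event thus contributes at most $\delta P_A$. The same argument applies to $B$. ∎

### 2.3 Random cuts

We use randomly shifted level sets, as in [11]. The *height* of a rooted tree is the largest distance from its root.

**Lemma 2.2.** *Given weights $\lambda(e)\ge0$ on the edges of a rooted tree, there is a random set of edges that contains each $e$ with probability $\min\{\lambda(e),1\}$ and meets every descending path of weight at least $1$.*

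**Proof.** Let $h(v)$ be the weight of the path from the root to $v$, and let $\omega$ be uniform on $[0,1)$. Take the edges across which $\lfloor h+\omega\rfloor$ changes. ∎

## 3 The lower bound

Let $\beta\ge16$ be a power of two, $J:=\beta^2$ and $N:=2^J$. The tree $T_\beta$ has a spine $y_0,\dots,y_N$ with unit edges. If $0<i<N$ is an odd multiple of $2^j$, we attach a tip $z_i$ to $y_i$ by an edge $g_i$ of length $2^j/\beta$, and say that $z_i$ has *level* $j$. All $k=2N$ vertices are labels. We write $|g|$ for the length of an edge $g$.

**Theorem 3.1 (Lower bound).** $\alpha(T_\beta)\ge\beta/60$.

Since $\beta=\sqrt{\log_2k-1}$, and every metric with at least two points has ratio at least $1$, this gives the first inequality in (1.4). For the rest of this section fix a sampler $X$ of ratio $\alpha$ on $T_\beta$.

### 3.1 Limits of rescaled cut energies

Put $m_j:=(32k)^{j-J}$. Let $\Omega$ be the box of distributions in which each tip of level $j$ has mass in $(0,m_j)$, each $y_i$ with $i>0$ has mass in $(0,m_{-1})$, and $y_0$ has the remaining mass.

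For an edge $g$, let $p_g(x,x')$ be the probability that $g$ separates $X(x)$ from $X(x')$. This is a pseudometric, and $\sum_g|g|p_g\le\alpha W$. In particular $p_g$ is Lipschitz. For labels $a,b$ and $v=\mathbf 1_b-\mathbf 1_a$, define
$$F_g^h(a,b):=\frac1{h|\Omega|}\int_{\Omega\cap(\Omega-hv)}p_g(x,x+hv)\,dx.$$

**Lemma 3.2.** *As $h\to0$ through powers of two, $F^h_g$ increases to a pseudometric $F_g$ on the labels, and*
$$\sum_g|g|\,F_g(a,b)\le\alpha\,d(a,b).\tag{3.1}$$

**Proof.** Since $\Omega$ is convex, inserting midpoints gives $F_g^h\le F_g^{h/2}$. Symmetry and (3.1) hold for each $h$.

For the triangle inequality, split a move from $a$ to $b$ into two moves through a third label. The intermediate distribution lies in $\Omega$ except on a set of measure $O(h)$, where the integrand is $O(h)$. The resulting error in $F_g^h$ is $O(h)$. ∎

The next lemma says that mass passing a tip either visits the tip or causes crossings beyond it.

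**Lemma 3.3.** *Let $z^-,z_i,z^+$ be three tips of level $j\ge1$, listed from left to right. Let $e\subset[i-2^j,i]$ and $e'\subset[i,i+2^j]$ be spine edges. Then*
$$\tfrac12\le F_{g_i}(z^-,z^+)+F_{e'}(z^-,z_i)+F_e(z_i,z^+).\tag{3.2}$$

**Proof.** Put $h:=m_j/8$, which is a power of two. Take $x\in\Omega$ giving mass greater than $h$ to all three tips. Obtain $x^-,x^0,x^+\in\Omega$ by moving mass $h$ to $y_0$ from $z^-,z_i,z^+$ respectively. Let $X^-,X^0,X^+$ be their samples.

Let $L$ be the set of labels to the left of $e$, and $R$ the set to the right of $e'$. Apart from $z_i$, the remaining labels are spine labels other than $y_0$ and tips of level less than $j$. Their total mass is at most $km_{j-1}=h/4$. The marginals give $\mathbb P(X^+\in L,\ X^-\notin L)\ge h$. Hence
$$\mathbb P\big(X^+\in L,\ X^-\in\{z_i\}\cup R\big)\ge\tfrac34h.$$
On this event there are three cases:

- If $X^-=z_i$, then $g_i$ separates $X^-$ from $X^+$.
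- If $X^-\in R$ and $X^0\notin R$, then $e'$ separates $X^-$ from $X^0$.
- If $X^-\in R$ and $X^0\in R$, then $e$ separates $X^0$ from $X^+$.

Thus
$$\tfrac34h\le p_{g_i}(x^-,x^+)+p_{e'}(x^-,x^0)+p_e(x^0,x^+).$$
The permitted $x$ form a fraction $(7/8)^3>2/3$ of $\Omega$. Integrate over them and use $F^h_g\le F_g$. ∎

### 3.2 Summing over the scales

**Proof of Theorem 3.1.** For a spine edge $f$, let $c(g,f)$ be the $F_g$-distance between its endpoints. By (3.1),
$$\sum_f\sum_g|g|\,c(g,f)\le\alpha N.\tag{3.3}$$

Fix $1\le j\le J':=J-3-\log_2\beta$. There are $n_j:=N2^{-j-1}\ge4\beta$ tips of level $j$. At least half of them have $\beta$ tips of the same level on each side. For each such $z_i$, average (3.2) over
$$z^\pm=z_{i\pm2^{j+1}r}\quad(1\le r\le\beta),\qquad e\subset[i-2^j,i-2^{j-1}],\qquad e'\subset[i+2^{j-1},i+2^j],$$
and then sum over $i$. By the triangle inequality, split each term along the tree path between its two tips. This gives two terms of the form $F_g(z_{i'},y_{i'})$ and a sum of terms $c(g,f)$.

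We first bound the terms $F_g(z_{i'},y_{i'})$. By (3.1), the average of $F_e(z_{i'},y_{i'})$ over $2^{j-1}$ spine edges is at most $2\alpha/\beta$. The four terms of this type contribute at most $8\alpha n_j/\beta$ in total. Also $\sum_iF_{g_i}(z_{i'},y_{i'})\le\alpha$, where $i$ runs over level $j$. Each ordered pair $(i,i')$ occurs with weight at most $1/\beta$, so these terms contribute at most $\alpha n_j/\beta$.

Each spine edge serves as $e$ or $e'$ for at most one $i$. The edges $f$ paired with it lie at midpoint distance strictly between $2^{j-1}$ and $2^{j+2}\beta$. Therefore
$$\frac{n_j}4\le\frac{9\alpha n_j}\beta+\sum_{i\text{ of level }j}\sum_fc(g_i,f)+2^{1-j}\sum_{2^{j-1}<|e-f|<2^{j+2}\beta}c(e,f).$$

Divide by $n_j$ and sum over $j$. A pair $(e,f)$ is counted for at most $\log_2\beta+3$ values of $j$, and $2^j=\beta|g_i|$ at level $j$. By (3.3),
$$\frac{J'}4\le\alpha\Big(\frac{9J'}\beta+2\beta+4\log_2\beta+12\Big)\le13\alpha\beta.$$
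Since $J'\ge0.9\beta^2$, the result follows. ∎

## 4 The upper bound for combs

A *comb* consists of the *spine labels* $b\in\mathbb Z$, with position $p(b)=b$ and height $t(b)=3$, and finitely many *teeth* $z$, with $p(z)\in\mathbb R$ and $t(z)>1$. Its metric is
$$d(a,b):=|p(a)-p(b)|+t(a)+t(b)\qquad(a\ne b).$$
The *base* of a label $a$ is the spine label $\bar a:=\lfloor p(a)\rfloor$. In this section $\beta\ge8$ is a power of two and $s:=\beta2^\beta$.

**Theorem 4.1 (Combs).** *A comb whose teeth have height at most $2^{\beta^2}$ has a sampler of ratio $C\beta$.*

We first treat $\beta$ scales inside a window of length comparable to $s$. We then regard the windows as the spine labels of a coarser comb.

Spine labels have *level* $0$, and a tooth has level $j(z):=\lceil\log_2t(z)\rceil$. A tooth is *low* if $j(z)\le\beta$, *tall* if $t(z)>s$, and *medium* otherwise.

Fix a shift $\xi\in\{0,\dots,s-1\}$. For $1\le j\le\beta$, the *cells* of level $j$ are the integer intervals $Q=\xi+\beta2^j[i,i+1)$, so that $|Q|=\beta2^j$. The *anchor* $\hat z$ of a low tooth of level $j$ is the largest point of $\xi+2^j\mathbb Z$ not exceeding $\bar z$.

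For a mass vector $x$ and a cell $Q$ of level $j$, let $m_Q$ be the mass of the teeth of level $j$ based in $Q$. Let $M_Q$ be the mass of the labels of level less than $j$ based in $Q$. For a tooth $z$ of level $j$ based in $Q$, put
$$\sigma_z(x):=\frac{x_z}{m_Q+M_Q/\beta},$$
with $0/0:=0$. These numbers sum to at most $1$ for each cell. Finally, for $b\in\mathbb Z$ put
$$K(x,b):=\sum_{z\text{ low},\ \hat z=b}2^{j(z)}\sigma_z(x),\qquad G(b):=\sum_{1\le j\le\beta:\ b\in\xi+\beta2^j\mathbb Z}2^j.$$
Primes denote values after a move, and $\eta_Q:=|m'_Q-m_Q|+|M'_Q-M_Q|/\beta$.

### 4.1 Sampling inside a window

**Lemma 4.2.** *Fix $\xi$ and an interval of $3s+1$ integers. The labels that are based in this interval and are not tall have a sampler with the following properties.*

1. *Its maximal price is at most $Cs$.*
2. *Every tooth satisfies $\operatorname{pr}(z,\bar z)\le C\beta t(z)$.*
3. *A move of size $\delta$ between $b-1$ and $b$, starting from $x$, costs at most $C\delta\,(1+G(b)+K(x,b))$.*

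**Proof.** Put the medium teeth in one block and all other labels in another. Use clocks to choose the block and to sample among the medium teeth. The diameter is at most $Cs$, and $s\le\beta t(z)$ for a medium tooth. By Lemma 2.1 we may therefore assume that all teeth are low. After adding spine labels of mass zero, we may also assume that the interval is a union of at most four cells of level $\beta$.

**Step 1: Construction.** For each cell put
$$\theta_Q:=\min\{m_Q/M_Q,\,1/\beta\},\qquad g_Q:=m_Q-\theta_QM_Q=(m_Q-M_Q/\beta)_+,$$
with $\theta_Q:=0$ if $M_Q=0$. Use clocks to choose a *representative* $Z_Q$ among the teeth counted by $m_Q$. If all of them have mass zero, choose a fixed one. Cells with no such teeth are omitted from the list below.

The *items* are the spine labels and the cells. A cell is *above* the spine labels in it and above its proper subcells. For an item $i$ let
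$$\Theta_i:=\prod_{Q\text{ above }i}(1+\theta_Q)\le(1+1/\beta)^\beta<3.$$
Give the items the weights $w_b:=\Theta_bx_b$ and $w_Q:=\Theta_Qg_Q$. By induction on the level, the items below $Q$ have total weight $\Theta_Q(1+\theta_Q)M_Q$, and all the weights sum to $|x|$.

The *key* of a spine label is its position, and the key of $Q$ is the anchor of $Z_Q$. List the items by key, placing higher levels first in case of a tie. Choose an item by the quantile sampler with weights $w$.

Independently, *flag* each cell $Q$ with probability $\theta_Q/(1+\theta_Q)$, using one uniform variable per cell for all $x$. If a cell above the chosen item is flagged, output the representative of the largest such cell. Otherwise output the item's own label, namely $b$ or $Z_Q$.

Condition on the representatives. A spine label $b$ is output with probability $x_b/|x|$. A cell supplies the output with probability $g_Q/|x|$ as the chosen item, and with probability $\theta_QM_Q/|x|$ through its flag. These add up to $m_Q/|x|$, so the output has the required law.

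**Step 2: A path metric on the items.** Give spine labels size $3$ and cells of level $j$ size $2^j$. Join consecutive items by a link. Its length is the sum of their sizes, plus $2^j$ for each level $j$ at which their keys lie in different cells. Call the resulting path metric $\rho$.

We need two estimates. Both remain true if some cells are deleted from the list.

(a) *The outputs produced from two items $i,i'$ have expected distance at most $C\rho(i,i')$, where the expectation is over the flags.*

The items' own labels are at distance at most $C\rho(i,i')$. If a cell above both is flagged, the outputs agree. A cell of level $j$ above only one of them is flagged with probability at most $1/\beta$, and then displaces that output by at most $2\beta2^j$. Such a cell exists only if $j$ is at most the level of one of the items, or if their keys lie in different cells of level $j$. The sum of $2^j$ over these levels is at most $C\rho(i,i')$.

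(b) *A cell $Q$ together with the items below it has $\rho$-diameter at most $C|Q|$.*

Let $Q$ have level $j$. Its spine labels have total size $3|Q|$. At each level $l\le j$, its subcells and their boundaries contribute at most $C2^{j-l}2^l$, and there are at most $\beta$ levels. A cell of level $l>j$ can interrupt these items only if it contains $Q$ and its key is a point of $Q$ other than the left endpoint. This forces $2^l<|Q|$, so such cells have total size at most $|Q|$.

It follows from (b) that the whole path has length at most $Cs$.

**Step 3: The effect of a move.** Since $\theta_QM_Q=\min\{m_Q,M_Q/\beta\}$,
$$|g'_Q-g_Q|\le\eta_Q,\qquad M_Q|\theta'_Q-\theta_Q|\le2\eta_Q.\tag{4.1}$$
We update first the flags, then the weights, and finally the representatives.

Changing the flag of $Q$ matters only if the chosen item is below $Q$, and it displaces the output by at most $2|Q|$. By (4.1), updating all flags costs at most
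$$C\sum_Q\eta_Q|Q|.\tag{4.2}$$

Let $v_Q$ be the vector of old weights of the items below $Q$, divided by $\Theta_Q(1+\theta_Q)$. It has mass $M_Q$. Telescoping the products gives
$$w'-w=\sum_{b\text{ spine}}\Theta'_b(x'_b-x_b)\mathbf 1_b+\sum_Q\Theta'_Q\big[(\theta'_Q-\theta_Q)v_Q+(g'_Q-g_Q)\mathbf 1_Q\big].\tag{4.3}$$
The term for $Q$ has $\ell^1$ norm at most $9\eta_Q$. Delete from the list all cells whose weight is zero both before and after the move. By (a) and the optimality of quantiles, for any spine label $b$ the update of the weights costs at most
$$C\,\mathbb E\sum_i|w'_i-w_i|\,\rho(i,b).\tag{4.4}$$

Consider a move of size $\delta$ between a tooth $z$ of level $j$ and its base $b$. Only cells containing $b$ are affected. For these, $\eta_Q=\delta/\beta$ below level $j$, $\eta_Q\le2\delta$ at level $j$, and $\eta_Q=0$ above it. By (b) and (4.3), both (4.2) and (4.4) are at most $C\delta\beta2^j$.

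Only the representative of the level $j$ cell $Q\ni b$ can change. By (2.1) this has probability at most $\delta/\max\{m_Q,m'_Q\}$. If it changes, regard its old and new places in the list as two items, and move the weight $w'_Q\le3m'_Q$ between them. Estimates (a) and (b) still apply. The outputs supplied by the flag of $Q$ have mass at most $m'_Q$ and move by at most $2|Q|$. The conditional cost is thus at most $Cm'_Q|Q|$. This proves part 2.

Next consider a move between spine labels $a$ and $b$. No representative changes. We have $\eta_Q=\delta/\beta$ for the at most $2\beta$ cells containing exactly one of $a,b$, and $\eta_Q=0$ otherwise. Each corresponding level $j$ contributes at least $2^j$ to $\rho(a,b)$. The items in the corresponding term of (4.3) lie within $C|Q|+\rho(a,b)$ of $b$. Hence (4.2) and (4.4) are at most $C\delta\,\mathbb E\rho(a,b)$. Together with part 2 this proves part 1.

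Finally let $a=b-1$. The items between $a$ and $b$ are the retained cells with key $b$. Those not containing $a$, and the cell boundaries between $a$ and $b$, contribute at most $CG(b)$ to $\rho(a,b)$. A retained cell containing both labels has $m_Q>M_Q/\beta$, so
$$\mathbb P(Z_Q=z)=x_z/m_Q\le2\sigma_z(x).$$
Therefore $\mathbb E\rho(b-1,b)\le C(1+G(b)+K(x,b))$, which is part 3. ∎

### 4.2 Placing the windows

From now on $\xi$ is uniformly distributed. Then
$$\mathbb E\,G(b)=1,\qquad\bar K(x,b):=\mathbb E\,K(x,b)\le\beta,$$
because level $j$ contributes at most $2^j$ to $K$, and only if $b\in\xi+2^j\mathbb Z$.

We cannot afford to pay $\bar K(x,b)$ at every stage. We therefore introduce a coordinate that is compressed where $\bar K$ is large, so that a window boundary is less likely to fall there.

For a low tooth $z$ of level $j$, based in the level $j$ cell $Q$ with left endpoint $q$, define
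$$\chi_z(b):=2^j\Big(\frac{b-q+1}{|Q|}-\mathbf 1_{\{b\ge\hat z\}}\Big)\quad(b\in Q),\qquad\chi_z(b):=0\quad(b\notin Q).$$
For every label $a$ that is not tall, put
$$\varphi_x(a):=\bar a+\frac1\beta\,\mathbb E\sum_{z\text{ low},\ j(z)>j(a)}\sigma_z(x)\chi_z(\bar a).$$
This function is deterministic.

**Lemma 4.3.** *We have $|\varphi_x(a)-\bar a|\le s/2$ and $|\varphi_x(a)-\varphi_x(\bar a)|\le2^{j(a)+1}/\beta$. For $b\in\mathbb Z$,*
$$0\le\varphi_x(b)-\varphi_x(b-1)\le1+\frac{1-\bar K(x,b)}\beta.\tag{4.5}$$
*If $x'$ arises from a move between two spine labels, or between a tooth and its base, then*
$$\sum_{a\text{ not tall}}x'_a\,|\varphi_{x'}(a)-\varphi_x(a)|\le\frac2\beta\,\mathbb E\sum_Q\eta_Q|Q|.\tag{4.6}$$

**Proof.** The first two bounds follow from $|\chi_z|\le2^{j(z)}$. The increment $\chi_z(b)-\chi_z(b-1)$ equals $1/\beta-2^j\mathbf 1_{\{b=\hat z\}}$ for $b\in Q$, and is zero otherwise. Summing over the $\beta$ levels and using $\bar K\le\beta$ gives (4.5).

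A cell $Q$ of level $j$ affects $\varphi$ only at the labels counted by $M'_Q$. If $M'_Q>0$, its teeth satisfy
$$\sum_z|\sigma_z(x')-\sigma_z(x)|\le\frac{2\eta_Q}{m'_Q+M'_Q/\beta}\le\frac{2\beta\eta_Q}{M'_Q}.$$
Its contribution to the left side of (4.6) is thus at most $2^{j+1}\eta_Q=2\eta_Q|Q|/\beta$. ∎

**Proof of Theorem 4.1.** We prove by induction on $0\le n\le\beta$ that every comb with teeth of height at most $s^n$ has a sampler satisfying
$$\operatorname{pr}(b-1,b)\le H_n:=C_0\beta\Big(1+\frac8\beta\Big)^n,\qquad\operatorname{pr}(z,\bar z)\le C_1\beta\,(2t(z)-1).\tag{4.7}$$
The absolute constants $C_0$ and $C_1$ are chosen in this order. Since $H_n\le e^8C_0\beta$ and $s^\beta\ge2^{\beta^2}$, the theorem then follows by the triangle inequality. For $n=0$ there are no teeth, and quantiles give price $7$.

Let $n\ge1$ and $H:=H_{n-1}$. For $\nu\in\mathbb Z$, let *window* $\nu$ be a block consisting of copies of all labels $a$ that are not tall and satisfy $|\bar a-s\nu|\le3s/2$. Equip it with the sampler of Lemma 4.2, with random $\xi$. Each tall tooth forms its own block.

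The blocks form a coarser comb, in which window $\nu$ is spine label $\nu$, and a tall tooth has position $p(z)/s$ and height $t(z)/s$. Every label in window $\nu$ satisfies $|p(a)-s\nu|+t(a)\le3s$. Thus $s$ times the coarse metric can serve as $D$ in Lemma 2.1. On the coarse comb we use the sampler given by the induction hypothesis.

Take an independent uniform $\omega\in[0,1)$. Given $x$, put the mass of each label $a$ that is not tall on its copy in window
$$\nu_x(a):=\lfloor\varphi_x(a)/s+\omega\rfloor,$$
and apply the composed sampler. This copy exists by Lemma 4.3, and the output has law $x/|x|$.

By Lemma 2.1, transferring unit mass between distinct windows $\nu,\nu'$ costs at most $(H+C_0)s|\nu-\nu'|$, if $C_0$ is large enough. If the windows are determined by the coordinates $\varphi$ and $\varphi'$, the expectation of this bound over $\omega$ is
$$(H+C_0)\,|\varphi-\varphi'|.\tag{4.8}$$
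We carry out each move first with the assignment $\nu_x$, and then change the assignment to $\nu_{x'}$. By (4.8), the second step costs at most $H+C_0$ times (4.6).

*Moves between $b-1$ and $b$.* Level $j$ separates these labels with probability $1/(\beta2^j)$. So (4.6) is at most $4\delta/\beta$.

Suppose both labels are assigned to the same window, and let $y$ be the mass vector in that window. The level $j$ terms of $K(y,b)$ and $K(x,b)$ agree unless a window boundary divides the labels of level at most $j$ based in the level $j$ cell containing $b$. By Lemma 4.3 their coordinates lie in an interval of length $3\beta2^j$. For each $\xi$, the exception therefore has probability at most $3\beta2^j/s$. These probabilities sum to at most $6$. Hence the expectation of $K(y,b)$, on the event that the two labels share a window, is at most $\bar K+6$, where $\bar K=\bar K(x,b)$.

By Lemma 4.2, (4.5) and (4.8), the total cost per unit mass is at most
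$$C_0(1+\bar K)+(H+C_0)\Big(1+\frac{1-\bar K}\beta+\frac4\beta\Big).$$
Since $H\ge C_0\beta$, the coefficient of $\bar K$ is negative. The expression is therefore at most
$$\frac H\beta+H\Big(1+\frac1\beta\Big)\Big(1+\frac5\beta\Big)\le H_n.$$
This fixes $C_0$, and from now on $H\le C\beta$.

*Moves between $z$ and $\bar z$.* Only cells containing $\bar z$, of level at most $j(z)$, have $\eta_Q\ne0$. Thus (4.6) is at most $C\delta\min\{t(z),s\}$. If $z$ is not tall, Lemmas 4.2 and 4.3 together with (4.8) give price at most $C\beta t(z)$.

If $z$ is tall, its base in the coarse comb is within three steps of $\nu_x(\bar z)$. By Lemma 2.1 and the induction hypothesis, its price is at most
$$s\,C_1\beta\Big(\frac{2t(z)}s-1\Big)+C\beta s.$$
In both cases (4.7) holds once $C_1$ is large enough. ∎

## 5 The upper bound for general trees

**Theorem 5.1 (Upper bound).** *Every tree metric on $k\ge2$ points has a sampler of ratio $C\sqrt{\log k}$.*

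We begin with unit edge lengths. We use heavy paths [20], together with Matoušek's idea of discounting the short initial part of each path [17].

**Lemma 5.2.** *The vertex set of a tree with $n\ge2$ vertices and unit edges has a sampler of ratio $C\sqrt{\log n}$.*

**Proof.** Put $\kappa:=1+\log_2n$, and let $\beta\ge8$ be the least power of two with $\beta^2\ge\kappa$. Root the tree. At each internal vertex, call the edge to one child with the most descendants *heavy*, and the other edges to children *light*.

Define the *rank* $u(e)$ to be $1$ if $e$ is light or leaves the root. Otherwise let it be one more than the rank of the edge above $e$. A descending path has at most $\log_2n$ light edges. Hence, for every $\lambda>0$,
$$\text{a descending path has at most }\kappa\lambda\text{ edges of rank at most }\lambda.\tag{5.1}$$

We define a sampler recursively on rooted subtrees $T$, stopping at single vertices. The *spine* of $T$ is its maximal descending path of heavy edges starting at its root. For an edge $e$ off the spine, let $\tau(e)$ be the distance from its lower endpoint to the spine. Edges leaving the spine are light, so $u(e)\le\tau(e)$. One round of the recursion makes two cuts.

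First apply Lemma 2.2 with weight $4/\tau(e)$ on the edges off the spine that satisfy $u(e)>\tau(e)/(4\kappa)$, and weight zero elsewhere. All edges leaving the spine are cut. Call the components off the spine *branches*, and let $\tau_B$ be the distance from a branch $B$ to the spine. By (5.1), a path descending $\tau_B$ steps from the root of $B$ has at least $\tau_B/2$ edges of weight at least $2/\tau_B$. Thus $B$ has height less than $\tau_B$.

Next, inside $B$, put $r:=\tau_B/\beta$. Apply Lemma 2.2 with weight $2/r$ on the edges with $u(e)>r/(2\kappa)$, and weight zero elsewhere. By (5.1), the resulting *pieces* have height less than $r$.

Regard each branch as a tooth of height $2\tau_B$, positioned at its nearest spine vertex. Since $2\tau_B\le2^{\beta^2}$, we can use Theorem 4.1 to choose a spine vertex or a branch. In a branch we choose a piece by clocks, and in the piece we recurse. Lemma 2.1 applies to both choices.

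For any fixed cuts, the maximal price on a subtree of height $h$ is at most $C_2\beta h$. Indeed, by induction the maximal price on a branch is at most $(4+2C_2)\tau_B$. The maximal price on $T$ is then at most $C\beta h+(8+4C_2)h$, which is at most $C_2\beta h$ for large $C_2$.

Now follow an edge $e$ through the recursion. If it reaches a spine, its price is at most $C\beta$. In a round in which it is off the spine, it can be removed in two ways:

- The first cut removes it with probability at most $4/\tau(e)$, at price at most $C\beta\tau(e)$.
- The second cut removes it with probability at most $2\beta/\tau_B$, at price at most $C\tau_B$.

Each round thus contributes at most $C\beta$ in conditional expectation. Either cut can remove $e$ only if
$$u(e)\le\tau(e)<4\kappa\beta\,u(e)\le\beta^4u(e).$$
Since $\tau(e)$ decreases by a factor of at least $\beta$ between rounds, there are at most four such rounds. Hence $e$ has price at most $C\beta$. ∎

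To remove the dependence on the edge lengths we use the standard device of not cutting very short edges, as in [2].

**Proof of Theorem 5.1.** After pruning unlabeled leaves and suppressing unlabeled vertices of degree two, the tree has at most $n:=\max\{2k,8\}$ vertices. We root it and treat all vertices as labels.

Consider a rooted subtree of height at most $nr$. Apply Lemma 2.2 with weight $2|e|/r$ on the edges with $|e|>r/(2n)$, and weight zero elsewhere. The resulting pieces have height less than $r$.

Contract the pieces, and replace each cut edge by a path of $\lceil|e|/r\rceil$ unit edges. The new tree has at most $n^2$ vertices and diameter at most $3n$. Its metric, multiplied by $5r$, can serve as $D$ in Lemma 2.1. Choose a piece by Lemma 5.2, with ratio $\alpha\le C\sqrt{\log n}$, and recurse in the piece with $r/n$ in place of $r$.

By Lemma 2.1, the maximal price at height $nr$ satisfies $P(nr)\le15\alpha nr+2P(r)$. Hence $P(r)\le C\alpha r$. An edge cut in the round with parameter $r$ therefore has price at most $C\alpha(|e|+r)$, and it is cut with probability at most $\min\{1,2|e|/r\}$. The round contributes at most $C\alpha|e|$.

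The edge is not cut while $r\ge2n|e|$, and it is certainly cut once $r\le2|e|$. So at most two rounds contribute. ∎

**Remark 5.3.** Outerplanar graph metrics embed into random dominating tree metrics with constant expected distortion [7]. Hence (1.4) also holds for $k$-point subsets of weighted outerplanar graphs.

## 6 Multiplicative bounds

We now apply these results to (1.1). A proof of Khot's Unique Games Conjecture [9] has recently been announced in [19]. We keep the conjecture as an explicit hypothesis.

**Theorem 6.1.**

1. *Metric labeling with a tree metric on $k$ labels has a randomized polynomial time algorithm with multiplicative bound $C\sqrt{\log k}$.*
2. *Assume the Unique Games Conjecture and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. Let $\Lambda$ be a finite metric space with rational distances, and let $1\le B<\alpha(\Lambda)$. Then no randomized polynomial time algorithm has multiplicative bound $B$ on $\Lambda$.*

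*In particular, under these assumptions the order in part 1 is optimal, by Theorem 3.1.*

**Proof of part 1.** Let $\alpha$ be the ratio in Theorem 5.1. Minimize
$$\sum_v\langle f_v,x_v\rangle+\alpha\sum_{uv}c_{uv}W(x_u,x_v)$$
over distributions $x_v$. This is a linear program whose value is at most $\min(U+\alpha S)$. Output $\ell_v:=X(x_v)$. Then (1.2) follows from (1.3).

The sampler can be evaluated in polynomial time. In Section 4 we have $s=k^{o(1)}$, the expectation defining $\varphi_x$ has $s$ terms, and only occupied windows need to be generated. The remaining operations are tree traversals and comparisons with uniform or exponential variables. ∎

The proof of part 2 is deferred to Appendix A.

## 7 Discussion and open questions

We have determined the order of the worst coupling ratio of a tree metric. Since the earth mover's distance on a tree is an $L^1$ metric, Theorem 3.1 also shows that the coupling ratio cannot be bounded by any function of the $L^1$ distortion of $W$.

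The lower bound relies on exact marginals for labels of very small mass. This corresponds to the coefficient $1$ in front of $U$ in (1.2). It gives no lower bound for the ordinary approximation ratio, where the fidelity term may also be multiplied by $B$.

We have not tried to optimize the constants in (1.4). Another question is whether the bound $O(\sqrt{\log k})$ can be reached by a sequence of graph cuts, as in [13, 14], without solving the linear program. Our partitions depend on the fractional solution, so the construction does not directly give such an algorithm.

## Appendix A. Deferred proofs

The reduction below follows Manokaran, Naor, Raghavendra and Schwartz [16]. We include it because the two terms of the energy must be tracked separately.

An instance of Unique Games is a bipartite graph whose edges $pq$ carry permutations $\pi_{pq}$ of $\{1,\dots,R\}$. An assignment $i$ satisfies $pq$ if $i_p=\pi_{pq}(i_q)$. The conjecture states that for every $\varepsilon'>0$ there is an $R$ for which it is NP-hard to distinguish value at least $1-\varepsilon'$ from value at most $\varepsilon'$.

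We also use the following theorem [18, Theorem 4.4]. Fix a finite probability space, $\varrho\in(0,1)$ and $\varepsilon>0$. There are $D,\tau>0$ such that every $[0,1]$-valued function $g$ on a power of this space, with mean $\mu$ and all degree-$D$ influences at most $\tau$, satisfies
$$\mathbb E\,g(\omega)g(\omega')\le\Gamma_\varrho(\mu)+\varepsilon.$$
Here $\omega'$ resamples each coordinate of $\omega$ with probability $1-\varrho$. The number $\Gamma_\varrho(\mu)$ is the probability that two standard Gaussians of correlation $\varrho$ both lie below their $\mu$-quantile.

For an integer $L\ge2$ take $\varrho:=1-2/L^2\le\cos(\pi/2L)$. Rotating one Gaussian into an independent one in $L$ equal steps, as in [10], gives $\mu(1-\mu)\le L(\mu-\Gamma_\varrho(\mu))$. Functions $g$ as above therefore satisfy
$$\mu-\mathbb E\,g(\omega)g(\omega')\ge\mu(1-\mu)/L-\varepsilon.\tag{A.1}$$

**Proof of Theorem 6.1, part 2.** We may assume that $B$ is rational and that all nonzero distances are at least $1$.

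**Step 1: A finite instance.** Some finite set $\mathcal F$ of rational distributions has no coupling of ratio $B$. Otherwise compactness would give such a coupling of all rational distributions, and limits in probability would extend it to a sampler of ratio $B$.

By Farkas' lemma there is an energy with vertex set $\mathcal F$ and rational data $f_x$, $c_{xy}\ge0$, whose minimum $E_1$ exceeds
$$E_0:=\sum_x\langle f_x,x\rangle+B\sum_{xy}c_{xy}W(x,y).$$
Adding constants makes the $f_x$ nonnegative. Let $\gamma_{xy}$ be a rational optimal coupling of $x$ and $y$. Put $A:=\sum_x\max f_x+\operatorname{diam}\Lambda\sum_{xy}c_{xy}$.

**Step 2: The reduction.** Given a Unique Games instance, introduce a variable $\ell_{q,x}(\omega)\in\Lambda$ for each right vertex $q$, each $x\in\mathcal F$ and each $\omega\in(\operatorname{supp}x)^R$. Let $pq$ be a random edge, and let $pq'$ be a conditionally independent edge at $p$. The new energy is the expectation of
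$$\sum_x\mathbb E_{x^{\otimes R}}f_x(\ell_{q,x}(\omega))+\sum_{xy}c_{xy}\,\mathbb E_{\gamma_{xy}^{\otimes R}}\,d\big(\ell_{q,x}(\omega),\ell_{q,y}(\tilde\omega)\big)+AL\sum_x\mathbb E\,d\big(\ell_{q,x}(\omega\circ\pi_{pq}),\ell_{q',x}(\omega'\circ\pi_{pq'})\big).$$
In the last term $\omega\sim x^{\otimes R}$, and $\omega'$ is its resampling.

If an assignment $i$ has value at least $1-\varepsilon'$, the labeling $\ell_{q,x}(\omega)=\omega_{i_q}$ satisfies
$$U+BS\le E_0+BAL\,|\mathcal F|\operatorname{diam}\Lambda\,(2/L^2+2\varepsilon').\tag{A.2}$$

**Step 3: Soundness.** Suppose that the value is at most $\varepsilon'$, and fix any labeling. Put
$$g_{p,x,a}(\omega):=\mathbb P\big(\ell_{q,x}(\omega\circ\pi_{pq})=a\mid p\big),$$
and denote its mean by $\mu_{p,x,a}$. Call $p$ *bad* if one of these functions has a degree-$D$ influence greater than $\tau$. Here $D$ and $\tau$ are chosen to work for all $x\in\mathcal F$.

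Assign such an influential coordinate to each bad $p$. By convexity, for at least a fraction $\tau/2$ of its neighbors $q$, the corresponding coordinate has degree-$D$ influence at least $\tau/2$ on some $\mathbf 1_{\{\ell_{q,x}=a\}}$. Each $q$ has at most $2D|\mathcal F||\Lambda|/\tau$ such coordinates. Assigning one of them at random shows that
$$\mathbb P(p\text{ is bad})\le4D|\mathcal F||\Lambda|\varepsilon'/\tau^2.$$

Condition on a vertex $p$ that is not bad, and put $\Delta:=\sum_x(1-\max_a\mu_{p,x,a})$. Comparison with the most likely label for each $x$ shows that the first two terms of the energy total at least $E_1-A\Delta$. By (A.1), the third is at least
$$A\sum_{x,a}\mu_{p,x,a}(1-\mu_{p,x,a})-AL|\mathcal F||\Lambda|\varepsilon\ \ge\ A\Delta-AL|\mathcal F||\Lambda|\varepsilon.$$

Now choose $L$ large, then $\varepsilon$ small, and finally $\varepsilon'$ small. The bound (A.2) becomes arbitrarily close to $E_0$, while the lower bound on the energy in Step 3 becomes arbitrarily close to $E_1>E_0$. Energies are nonnegative, so by Markov's inequality and repetition an algorithm satisfying (1.2) would distinguish the two cases. ∎
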